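# Re-entrant isotropic phase of hard rigid rods on a Husimi lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long hard rods ($k$-mers) on the square lattice are expected to pass from an isotropic to a nematic phase and then, near full packing, back to a disordered one. The second transition is absent on the Bethe lattice and on the Husimi lattices (HLs) built with elementary squares or triangles. We prove that it occurs, for all sufficiently large $k$ and with excluded volume only, on a four-coordinated HL built with randomly joined $k\times k$ blocks. Nematic order sets in at a rod activity of order $k^{-2}$ and persists up to the monomer activity $z^*=k/\ln 2+O(1)$. There the order parameter jumps from $1-O(1/k)$ to exactly zero, and the vacancy density drops from about $k^{-2}\ln2$ to $O(k^{-3})$. The free energy is optimized globally, with no ansatz for the fixed points. We also obtain the entropies of the square and triangular HLs in closed form and prove, for every $k$, the phase diagrams previously found numerically.

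## 1. Introduction

Excluded volume alone can align elongated particles. Onsager showed this for thin rods in the continuum [1], and Flory [2] and Zwanzig [3] studied versions with discrete positions or orientations. The simplest lattice model of this kind consists of $k$-mers, straight rods that cover $k$ consecutive sites and cannot overlap.

Ghosh and Dhar argued that on the square lattice, for $k\ge7$, there are two transitions: isotropic to nematic, and nematic to a high-density disordered phase [4]. Simulations support this [5]. The nematic phase has been established rigorously for large $k$ [6,7], while the high-density phase is listed as an open problem in [7]. Shah, Dhar and Rajesh [8] compared the entropy of aligned rods with the full-packing entropy $k^{-2}\ln k$ [9]. They argued that, for large $k$, the second transition is discontinuous and lies at monomer activity $z\approx k/\ln k$.

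Exact solutions for hard rods have not shown this transition. On the Bethe lattice (BL), rods with $k\ge4$ remain nematic up to full packing [10]. Rodrigues, Oliveira and Stilck [11] solved the recursion relations numerically on the square and triangular Husimi lattices (HLs) and found the same behavior. They proposed studying larger cells with vacancies. Kundu and Rajesh [12] obtained two transitions on a Bethe-like lattice, but only by letting rods cross. For hard rods on HLs with larger cells, numerical results indicate a disordered phase, but they are restricted to full packing and $k\le7$ [13].

Here we take as the cell a $k\times k$ block, the smallest square in which a bundle of rods can turn without leaving vacancies. We prove that all three phases then appear for large $k$, and that the second transition is discontinuous. To our knowledge, this is the first proof of the sequence isotropic–nematic–isotropic for monodisperse hard rods on any lattice. The mechanism is the competition proposed in [4,8]. The work lies in excluding every other state and in showing that the dense phase is exactly isotropic.

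Section 2 defines the block HL and derives its free energy, and Sec. 3 establishes its phase diagram. Section 4 treats the square and triangular HLs, and Sec. 5 discusses the results. Three estimates are proved in the Appendices.

## 2. Solution of the model on the Husimi lattice built with blocks

### 2.1. The lattice and its free energy

Take $N$ copies of a $k\times k$ piece of the square lattice. Join the $Nk$ right ends of the rows to the $Nk$ left ends by a uniformly random bijection, and independently do the same for the columns. Every site has coordination four. As $N\to\infty$, the neighborhood of a typical block is a cactus of blocks. A rod is a horizontal or vertical path of $k$ sites and has activity $z^k$.

As in [10,12], we average the partition function over the joinings. With $1\times1$ blocks this gives the BL solution. Single realizations are treated in Sec. 3.4.

Inside a block, a rod appears either as a *whole rod*, filling a row or column, or as a *piece* of length $1\le j\le k-1$ attached to one side. Let $P$ be a probability distribution on block configurations $\omega$. Let $p_j$ be the mean fraction of rows with a left piece of length $j$, and $q_j$ that of columns with a top piece of length $j$. The index $j=0$ means no piece.

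We call $P$ a *state* if the pieces can be matched: for $j\ge1$, the fractions of right and bottom pieces of length $k-j$ are $p_j$ and $q_j$. Put
$$\theta=1-p_0,\qquad \eta=1-q_0 .$$
The number of horizontal rods per block, $n_h$, is $k\theta$ plus the mean number of whole horizontal rods, and likewise for $n_v$. With $n=n_h+n_v$, there are $V=k^2-kn$ vacancies per block. The density is $\rho=1-V/k^2$, and the order parameter is $\Psi=|n_h-n_v|/n$.

We give each rod a weight $x$ and each vacancy a weight $y$, defined by
$$z^k=x/y^k,\qquad x+y=1. \tag{1}$$
This multiplies the partition function by $y^{Nk^2}$, and $y$ decreases as $z$ grows.

Let $H$ denote Shannon entropy. There are $e^{NH(P)+O(\ln N)}$ assignments of block configurations with empirical distribution $P$. The horizontal pieces match with probability $\prod_j(Nkp_j)!/(Nk)!=e^{-NkH(p)+O(\ln N)}$, and similarly for the vertical ones. The free energy per site, in units of $k_BT$, is therefore $\ln y-k^{-2}\max_P\Phi$, where
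$$\Phi(P)=H(P)-kH(p)-kH(q)+n\ln x+V\ln y. \tag{2}$$
The *equilibrium states* are the global maximizers of $\Phi$.

### 2.2. Boundary weights

Let $a,a',b,b'$ be non-negative vectors indexed by $0,\dots,k-1$. Define a weight $W(\omega)$ with a factor $x$ per whole rod and $y$ per vacancy. Each left, right, top or bottom end of a line contributes a further factor $a_j$, $a'_j$, $b_j$ or $b'_j$, where $j$ is the length of the piece there. Let $Z=\sum_\omega W(\omega)$.

The *balanced weights* of a state are
$$a_0=a_0'=\sqrt{p_0},\qquad a_j=a'_{k-j}=\sqrt{xp_j}\quad(j\ge1), \tag{3}$$
with $b,b'$ formed from $q$ in the same way. Such square-root substitutions are familiar from spin systems on random regular graphs (see, e.g., [14]). The matching condition gives
$$\Phi(P)=\sum_\omega P\ln\frac WP=\ln Z-D(P\|W/Z)\le\ln Z, \tag{4}$$
where $D$ is the relative entropy. More generally, $\Phi+\langle g\rangle_P\le\ln\sum_\omega We^{g}$ for any function $g$.

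A row is *blocked* if a vertical rod covers one of its sites, and *free* otherwise. The same terms apply to columns, with horizontal rods. A free row has total weight
$$R_h=xa_0a_0'+\sum_{i+j\le k}a_ia'_j\,y^{k-i-j}. \tag{5}$$
A stretch of $i<k$ sites at the left end of a row has total weight
$$A_i=\sum_{l\le i}a_l\,y^{i-l}. \tag{6}$$
We define $R_v,A'_i,B_i,B'_i$ analogously. For balanced weights we write $R_h=R(p)$ and $R_v=R(q)$.

Put $e_0=1$ and $e_l=x$ for $l\ge1$, so that $\sum_{l\le i}e_ly^{i-l}=1$. For balanced weights, $a_ia'_j\le\frac12(p_ie_j+p_{k-j}e_i)$, with $p_k\equiv p_0$. Summing in (5) gives $R(p)\le1$, with equality for $p\propto e$.

The Cauchy–Schwarz inequality gives $A_i^2\le p_0+\dots+p_i$ and $A_j'^2\le p_0+p_{k-j}+\dots+p_{k-1}$. Hence
$$R(p)\le1,\qquad A_i,A_i'\le1,\qquad A_iA'_j\le1-\theta/2\quad(i+j<k). \tag{7}$$

Let $\delta=\min(kx,1)$. The terms of (5) with no piece sum to $p_0(x+y^k)$. By Cauchy–Schwarz, those with one piece sum to at most $2y\sqrt{\delta\theta}$, and those with two to at most $\theta$. The terms without vacancies sum to $x$. Thus
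$$x\le R(p)\le x+y^k+y\,(2\sqrt{\delta\theta}+\theta). \tag{8}$$

Two states give lower bounds on $\max\Phi$. In the first, there are no vertical rods and the rows are independent, distributed according to the terms of (5) with $p\propto e$. Then $W=P$ on the support of $P$, so $\Phi=0$. In the second, the block holds $k$ whole rods, horizontal or vertical with equal probability. Every equilibrium state therefore satisfies
$$\Phi(P)\ge\Phi_0\equiv\max(0,\ \ln2+k\ln x). \tag{9}$$
We call any state satisfying (9) *competitive*.

### 2.3. Recursion relations and three estimates

Let $w$ be a vector with one component for each side and each length $j\ge1$. Associate to it boundary weights whose entries are $1$ for $j=0$, and $\sqrt{x/k}$ times the corresponding component of $w$ otherwise. Write $f(w)=\ln Z$.

Let $J$ exchange the components (left, $j$) and (right, $k-j$), and also (top, $j$) and (bottom, $k-j$). Put $X=\sum_jw_{\mathrm{left},j}\,w_{\mathrm{right},k-j}$, define $Y$ likewise for the columns, and set
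$$F(w)=f(w)-k\ln(1+X/k)-k\ln(1+Y/k). \tag{10}$$
The stationary points of $F$ are the fixed points of the recursion relations
$$w\mapsto\Lambda J\,\nabla f(w), \tag{11}$$
where $\Lambda$ multiplies the horizontal components by $1+X/k$ and the vertical ones by $1+Y/k$.

Throughout the analysis of the block HL, $k$ is sufficiently large and $c,C$ are positive absolute constants that may change from line to line. The following estimates also hold with rows and columns exchanged.

**Estimate A.** *Take balanced weights and let $\Gamma=8\,[\,2kx+k\sqrt{kx(\theta+\eta)}\,]^{1/2}$. The configurations with at least $k/2$ blocked rows weigh at most $e^{\Gamma-k\theta/4}$ in total. So do those with fewer than $k/2$ blocked columns. Hence*
$$Z\le e^\Gamma\big(e^{-k\theta/4}+e^{-k\eta/4}\big). \tag{12}$$
*This remains true if whole vertical rods have weight $(1+\sigma)x$, provided $0\le\sigma\le1$ and $R(q)+\sigma x\le1$.*

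**Estimate B.** *There is $\epsilon_0>0$ such that the following holds for $y,\epsilon\le\epsilon_0$ and for weight vectors with entries in $[0,1]$ and Euclidean norms at most $\sqrt2$.*

*(B1) Suppose $b_j\le\epsilon b_0$ and $b'_j\le\epsilon b'_0$ for $j\ge1$, $R_h\ge x$, and $a_ia'_j\le\frac12$ for $0<i+j<k$. Then the configurations with a free row and at least one vertical piece weigh at most $C(\epsilon+y)(b_0b_0'R_h)^k$.*

*(B2) Suppose all entries with $j\ge1$ are at most $\epsilon$. Then the configurations with no free row and no free column weigh at most $2^{-k}$.*

**Estimate C.** *Suppose $\|\nabla f(0)\|\le1/100$, and $\|\nabla^2f\|\le2/3$ on the real ball $\|w\|\le1/2$. Then there is a state $P^*$ with $\Psi=0$ such that $\Phi(P)<\Phi(P^*)$ for every other state with $k(\theta+\eta)\le1/100$.*

## 3. Results for rods on the block HL

Let $m=k\delta=\min(k^2x,k)$. By (1), $x\le z^k$, and $z^k\le4x$ when $kx\le1$. So $m$ is within a factor of four of $\min(k^2z^k,k)$.

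**Theorem.** *There are positive absolute constants $c_1,c_2,k_0$ such that, for each $k\ge k_0$, there is an activity $z^*=k/\ln2+O(1)$ with the following properties.*

1. *If $z^k\le c_1/k^2$, the equilibrium state is unique and has $\Psi=0$.*
2. *If $z^k\ge c_2/k^2$ and $z<z^*$, every equilibrium state has $\Psi\ge1-Cm^{-1/4}\ge1/2$.*
3. *If $z>z^*$, the equilibrium state is unique, with $\Psi=0$ and $1-\rho=O(k^{-3})$.*
4. *At $z=z^*$, such an isotropic state coexists with nematic states that have $\Psi=1-O(1/k)$ and $1-\rho=k^{-2}[\ln2+O(k^{-1/2})]$.*

### 3.1. The low-density isotropic phase

Let $kx\le1$, so that $y^{-k}\le4$. Take a factor $y^{k^2}$ out of $Z$. This multiplies the weight of each piece or whole rod by at most $4$. If we ignore exclusion, each row contributes, with balanced weights, at most
$$\big(\sqrt{p_0}+4\sqrt{kx\theta}\big)^2+4x\le1-\theta/2+Ckx .$$
Columns obey the same bound with $\eta$. By (4), every competitive state has
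$$k(\theta+\eta)\le Ck^2x. \tag{13}$$

Now use the weights associated with a complex $w$, $\|w\|\le1$. The moduli of the weights of all possible pieces and whole rods add up to at most $8\sqrt{k^2x}+8kx$. If $k^2x\le c_1\le1$, it follows that $Z/y^{k^2}=1+O(\sqrt{c_1})$.

Cauchy's estimates then make $\nabla f$ and $\nabla^2f$ of order $\sqrt{c_1}$ on $\|w\|\le1/2$. For small $c_1$, Estimate C and (13) prove part 1.

### 3.2. The nematic phase

Suppose $y\ge y_0$, where $y_0$ is a small absolute constant fixed in Sec. 3.3. Let $m$ be large, and let $P$ be competitive. By symmetry we take $\eta\le\theta$.

We have $\Gamma\le Cm^{3/4}$. This follows from (13) if $kx\le1$, and from $x,\theta,\eta\le1$ otherwise. Since $Z\ge1$, Eq. (12) gives
$$k\eta\le Cm^{3/4}. \tag{14}$$

Next we bound the number of whole vertical rods. By (14), $\eta\le C\delta m^{-1/4}$. Also $1-y^{k-1}\ge\delta/2$. So (8) gives $R(q)\le1-y_0\delta/4\le1-y_0x/4$, and Estimate A applies with $\sigma=y_0/4$. By the inequality following (4), the mean number of whole vertical rods is at most $(\Gamma+\ln2)/\ln(1+\sigma)$. Together with (14), this gives $n_v\le Cm^{3/4}$.

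It remains to bound $n$ from below. Evaluate (2) for the same state at $x'=x/2$, $y'=1-x'$. By (12), the result is at most $\Gamma+\ln2$. Since $\Phi(P)\ge0$ and $\ln(y'/y)\ge x/3$, we get
$$Vx/3-n\ln2\le\Gamma+\ln2 .$$
Either $n\ge k/2$, or $V\ge k^2/2$. In both cases $n\ge m/7$ for large $m$. Hence $\Psi\ge1-2n_v/n\ge1-Cm^{-1/4}$, which is part 2 for $y\ge y_0$.

### 3.3. The nematic–isotropic transition

Fix $\eta_0=\min(\epsilon_0^2/4,10^{-3})$. For $y\le\epsilon_0$ and any balanced weights,
$$Z\le e^{C(y+1/k)}\Big[e^{-k\eta/2}R(p)^k+e^{-k\theta/2}R(q)^k\Big]+e^{-ck}. \tag{15}$$
To prove this, take $\eta\le\theta$ and note that $\Gamma\le Ck^{3/4}$. There are three cases.

- If $\eta\ge\eta_0$, Eq. (12) gives $Z\le e^{-ck}$.
- If $\eta<\eta_0\le\theta$, configurations without a free row weigh at most $e^{-ck}$ by Estimate A. For the others, apply (B1) with $\epsilon=2\sqrt\eta$. Its last hypothesis holds because $p_i$ and $p_{k-j}$ are different entries of $p$ when $0<i+j<k$. Including the purely horizontal configurations, their weight is at most $[1+C(\sqrt\eta+y)]\,q_0^kR(p)^k$.
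- If $\theta<\eta_0$, use this last bound, its transpose, and (B2).

Equation (15) now follows from $q_0^k\le e^{-k\eta}$ and $C\sqrt\eta\le k\eta/2+C^2/(2k)$.

Fix $y_0\le\epsilon_0$ so that $Cy_0\le0.01$ for the constant in (15). Let $y\le y_0$, and let $P$ be competitive with $\eta\le\theta$. We say that $P$ is of type N if $\theta\ge\eta_0$, and of type I otherwise.

**Type N.** Equations (7) and (15) give
$$\Phi\le\ln Z\le C(y+1/k). \tag{16}$$
Since $Z\ge1$, they also give $k\eta\le C$.

A whole vertical rod blocks every row, so configurations containing one weigh at most $e^{-ck}$. Multiplying the weight of each such rod by $e^{c/2}$ therefore adds at most $1$ to $Z$. By the inequality following (4), their mean number is bounded. Thus $n_v\le C$ while $n\ge k\eta_0$, and
$$\Psi=1-O(1/k). \tag{17}$$

Suppose in addition that $ky\le1$. Comparing (9) with (16) gives $ky\ge\ln2-C/k$. The bound (16) does not use competitiveness, so it also holds for the same state at $y'=y\exp(\pm k^{-1/2})$. With $x'=1-y'$, this gives
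$$\pm k^{-1/2}V+(k-V/k)\ln(x'/x)\le C/k .$$
Here $k\ln(x'/x)=\mp k^{-1/2}ky+O(1/k)$. So for type N with $ky\le1$,
$$ky\ge\ln2-C/k,\qquad V=ky+O(k^{-1/2}). \tag{18}$$

**Type I.** By (8), both $R(p)$ and $R(q)$ are at most $x+y^k+3y\sqrt\theta\le1-0.9y$. Then $Z\ge1$ and (15) force $ky\le1$. For any $y\le2/k$, the same bounds give
$$\ln Z\le k\ln x+C/k+8\sqrt\theta+\ln(1+e^{-k\theta/2}). \tag{19}$$
Comparing with (9),
$$\ln\frac{2}{1+e^{-k\theta/2}}\le\frac Ck+8\sqrt\theta\le0.3 .$$
Since $0.3<\ln2$, the product $k\theta$ is bounded. The left side is then at least $ck\theta$, and it follows that $\theta\le C/k^2$. So (19) becomes
$$\ln Z\le\ln2+k\ln x+C/k. \tag{20}$$

Since $\Phi\ge0$, this requires $ky\le\ln2+C/k$. The bound (20) also holds for the same state at $y'=2y$. Going from $y$ to $y'$ changes $\Phi$ by at least $V\ln2+k\ln(x'/x)$, so (9) gives $V\ln2\le C/k$. Thus, for type I,
$$ky\le\ln2+C/k,\qquad\theta,\eta\le C/k^2,\qquad V\le C/k. \tag{21}$$

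**A single jump.** Let $y^*$ be the supremum of the values $y\le y_0$ that admit an equilibrium state of type I. By (18) and (21), $ky^*=\ln2+O(1/k)$. Equation (1) then gives $z^*=k/\ln2+O(1)$.

The equilibrium density is non-decreasing in $z$, by convexity of the pressure in $\ln z$. So for $y<y^*$ every equilibrium state has $V\le C/k$, and by (18) it is of type I. For $y^*<y\le y_0$ every equilibrium state is of type N, and (17) completes part 2.

The set of states is compact and $\Phi$ is continuous. Taking limits from the two sides shows that both types are equilibrium states at $y^*$.

**Exact isotropy.** Let $ky\le1$, and take the weights associated with a complex $w$, $\|w\|\le1$. Equation (5) gives $R_h=x(1+X/k)+O(k^{-3/2})$, and similarly for $R_v$.

To bound the configurations containing both orientations, apply Estimate B to the moduli of the weights, with $\epsilon=k^{-1/2}$. They contribute $O(k^{-1/2})$. Since $|X|,|Y|\le1/2$ and $x^k\ge1/4$, we obtain, uniformly on the complex ball,
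$$f(w)=k\ln x+\ln(e^X+e^Y)+O(k^{-1/2}). \tag{22}$$
By Cauchy's estimates, the first two derivatives of the error are $O(k^{-1/2})$ on $\|w\|\le1/2$.

With $\lambda=e^X/(e^X+e^Y)$, the Hessian of $\ln(e^X+e^Y)$ is
$$\lambda\nabla^2X+(1-\lambda)\nabla^2Y+\lambda(1-\lambda)(\nabla X-\nabla Y)^{\otimes2}.$$
The matrices $\nabla^2X$ and $\nabla^2Y$ have norm one and act on orthogonal subspaces. On the real ball $\|w\|\le1/2$, the Hessian therefore has norm at most $\frac12+\frac1{32}+\frac1{16}<\frac23$. The gradient of $\ln(e^X+e^Y)$ vanishes at $w=0$.

Estimate C now applies. By (21), an equilibrium state of type I must be $P^*$, so it is unique and has $\Psi=0$. With (17), (18) and (21), this proves parts 3 and 4. ∎

### 3.4. Single realizations of the lattice

The second transition does not come from averaging over joinings. Fix $k$, $z$ and $\epsilon>0$. By the count leading to (2), configurations whose empirical state has $\Phi<\Phi_0-\epsilon$ have mean total weight at most $e^{N(\Phi_0-\epsilon)+O(\ln N)}$.

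The partition function of every realization is at least $(2x^k)^N$. With probability tending to one, it is also at least $e^{-O(\ln N)}$. Indeed, the horizontal lines are the $O(\ln N)$ cycles of a random permutation. When a line is cut open, its partition function obeys $\Xi_l=y\,\Xi_{l-1}+x\,\Xi_{l-k}$, and so is at least $y^{k-1}$.

By Markov's inequality, typical configurations on a typical realization are therefore arbitrarily close to competitive states as $N\to\infty$. Section 3.2 and Eqs. (17), (18) and (21) hold for all such states.

For type I, Eqs. (4), (9) and (20) give $D(P\|W/Z)\le C/k$. Each of the two tilings by whole rods has probability $\frac12-O(1/k)$ under $W/Z$. Pinsker's inequality then gives $\Psi=O(k^{-1/2})$.

So on a typical fixed lattice, $\Psi$ falls from $1-O(1/k)$ to $O(k^{-1/2})$ at $z=k/\ln2+O(1)$, and intermediate values of $\Psi$ and $V$ have vanishing probability.

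## 4. Results for rods on the square and triangular HLs

We now turn to the two lattices of [11]. Fixed points of their recursion relations are stationary points of the Bethe functional $s+\rho\ln z$ [15], and the stable phase is its global maximum. The entropy $s$ is that of the polygons plus that of the sites, minus that of the pair of edges shared by each polygon and each of its corners.

Let $\nu_i$ be the number of rods per site in direction $i$. A site holds a given one of the $k$ monomers of such a rod with probability $\nu_i$. An edge in that direction holds a given one of its $k-1$ bonds with the same probability. Put $\beta_i=(k-1)\nu_i$, $\beta=\sum_i\beta_i$ and $\ell(t)=t\ln t$.

A site has entropy $-\ell(1-\rho)-k\sum_i\ell(\nu_i)$. A pair of edges in directions $i\neq j$ has entropy $-\ell(1-\beta_i-\beta_j)-\beta_i\ln\nu_i-\beta_j\ln\nu_j$. In the formulas below, the terms $-\ell(\nu_i)$ and $-\ell(1-\rho)$ have infinite slope at the boundary, so all maxima are interior.

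### 4.1. The square HL

A square carries no bond, one bond, or two parallel bonds. At given $\beta_1,\beta_2$, its entropy is largest for bond weights $u_1,u_2$ determined by
$$\beta_i=u_i(1+u_i)/Q,\qquad Q=(1+u_1)^2+(1+u_2)^2-1 .$$
With half a square and two edge pairs per site,
$$s=\tfrac12\ln Q+\sum_i\big[\ell(\beta_i)-\beta_i\ln u_i-\ell(\nu_i)\big]+2\ell(1-\beta)-\ell(1-\rho). \tag{23}$$
Differentiation gives $\partial s/\partial\nu_i=-\ln\zeta_i$, where
$$\zeta_i=\frac{E^k\,u_i}{k-1}\left(\frac{1+u_1+u_2}{1+u_i}\right)^{k-2},\qquad
\frac1E=1-\frac1{k-1}\left[u_1+u_2-\frac{2u_1u_2}{1+u_1+u_2}\right]. \tag{24}$$

Stationarity means $\zeta_1=\zeta_2=z^k$. It requires $u/(1+u)^{k-2}$ to take the same value at $u_1$ and $u_2$. For $k\le3$ this function is increasing, so only the isotropic phase exists.

For $k\ge4$ the function has its maximum at $u_c=1/(k-3)$. At $u_1=u_2=u_c$,
$$\rho_c=\frac{2k(k-2)}{(k-1)(k^2-2k-1)},\qquad
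z_c=\left[1-\frac{2(k-2)}{(k-1)^2(k-3)}\right]^{-1}\left[\frac{(k-1)^{k-3}}{(k-3)(k-2)^{k-2}}\right]^{1/k}. \tag{25}$$
For $k=4$ these are $16/21$ and $\frac95(\frac34)^{1/4}$, in agreement with the numerical values in [11].

On the isotropic branch, $z$ increases with $u$. If $u_1>u_2>u_c$, then $\zeta_1<\zeta_2$, so anisotropy raises $s$ at fixed $\rho$. The isotropic solution is thus not a maximum for $z>z_c$.

For the anisotropic solutions, put $e^{2t}=(1+u_1)/(1+u_2)>1$ and $S_j=\sinh jt$. Solving $\zeta_1=\zeta_2$ gives
$$u_{1,2}=e^{\pm(k-2)t}\frac{S_1}{S_{k-3}},\qquad
z^k=\frac{E^k}{k-1}\,\frac{S_1}{S_{k-3}}\left(\frac{S_{k-1}}{S_{k-2}}\right)^{k-2}. \tag{26}$$
Here $1+u_1+u_2=S_{k-1}/S_{k-3}$ increases without bound, while $u_1u_2$ does not increase. So $E$ increases and diverges at a finite $t$.

With $\chi_j=j\coth jt$, the logarithmic derivative of the remaining factor is
$$(k-2)(\chi_{k-1}-\chi_{k-2})-(\chi_{k-3}-\chi_1).$$
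This is positive, because $\chi_j$ is increasing and convex in $j$. Hence $z$ increases from $z_c$ to infinity along (26). For every $k\ge4$ there is exactly one transition. It is continuous and is located at (25).

### 4.2. The triangular HL

A triangle carries at most one bond. With one triangle and three edge pairs per site,
$$s=-\ell(1-\rho)-\ell(1-\beta)+\sum_{i=1}^3\big[\ell(1-\beta+\beta_i)-\ell(\nu_i)\big]. \tag{27}$$
Put $t_i=\beta_i/(1-\beta)$. Their sum $T$ increases from $0$ to $k-1$ with $\rho$. At fixed $\rho$, the entropy exceeds its isotropic value by $(1-\beta)G$, where
$$G=\sum_ig(t_i)-3g(T/3),\qquad g(t)=\ell(1+t)-\frac{\ell(t)}{k-1}.$$
At fixed fractions $t_i/T$, not all equal,
$$T^2\frac{d}{dT}\frac GT=3\ln(1+T/3)-\sum_i\ln(1+t_i)>0. \tag{28}$$
So once an anisotropic state is favored, one is favored at all higher densities. There is no re-entrance for any $k$.

For $k=2$, $g$ is concave. For $k=3$, it is concave on $[0,1]$ and convex on $[1,2]$. Its tangent at $t=2/3$ lies above it at $t=2$, because $243/125<e^{2/3}$, and hence on all of $[0,2]$. Thus $G\le0$ at full packing. By (28), dimers and trimers are always isotropic.

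For $k\ge4$, the isotropic phase is stable at small $T$, where $g$ is concave. It loses local stability when $g''(T/3)=0$, that is, at
$$\rho_s=\frac{3k}{k^2-1}<1,\qquad z_s^k=\frac{(k-1)^{3k-3}}{(k-2)^{k-1}(k^2-3k-1)^k}. \tag{29}$$
There $g'''\ne0$, so $G$ already takes positive values. The infimum $\rho_*$ of the densities at which this happens is therefore below $\rho_s$.

At $\rho_*$ the isotropic state is a non-degenerate local maximum at fixed density, so some anisotropic state has $G=0$. By (28), these two states have different slopes $ds/d\rho$ and cannot be stationary at the same $z$. The equilibrium density therefore skips an interval around $\rho_*$. For every $k\ge4$ there is a single isotropic–nematic transition, and it is discontinuous.

## 5. Discussion

On the square and triangular HLs, the second transition is absent for every $k$, which confirms and extends the numerical findings of [11]. Tree-like structure does not itself exclude that transition: with $k\times k$ cells, long hard rods have a re-entrant isotropic phase.

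At the transition, the entropy $\ln2$ of a freely oriented block balances the free energy, about $k/z$, that the block gains from vacancies when its rows slide independently. The argument of [8] gives $z^*\approx1/(ks)$ and $1-\rho\approx s$ on the nematic side, where $s$ is the full-packing entropy per site. On the block HL these relations are now proved, with $s\approx k^{-2}\ln2$. The vacancy density at the transition scales as $k^{-2}$, as estimated in [4], a scaling that the soft-rod model of [12] does not reproduce. The factor $\ln k$ expected on the square lattice is replaced by $\ln2$, because a block has only two tilings by whole rods.

The results have several limits. We have not computed $k_0$. The first transition on the block HL is located only within the window $c_1<k^2z^k<c_2$, and its order is not determined. Exact isotropy is proved for the averaged model, while for single realizations we have only $\Psi=O(k^{-1/2})$ in the dense phase. Finally, the proof uses the random joining of blocks, so it does not establish the second transition on the square lattice. Blocks whose side is a larger multiple of $k$ are the natural next case.

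## Appendix A. Proof of Estimate A

Fix the vertical pieces and whole vertical rods. Their *hull* $U$ consists, in each blocked row, of the segment from the first to the last site they cover. Horizontal rods lie outside $U$.

Sum over the horizontal rods, including the weights of the vacancies outside $U$. By (7), a free row gives at most $1$, and a blocked row gives $A_iA'_j\le1-\theta/2$. If fewer than $k/2$ columns are blocked, there is no whole horizontal rod, and all horizontal pieces have length at most $l=\lceil k/2\rceil-1$. Then a free row also gives at most $A_lA'_l\le1-\theta/2$. For both classes in the statement, the rows thus give at most $e^{-k\theta/4}$.

It remains to show that the vertical configurations, with weight $y$ for each vacancy in $U$, sum to at most $e^\Gamma$. Treat a whole rod as a top piece of length $k$. Call a top piece a *record* if it is longer than all top pieces to its left, or longer than all those to its right. Define bottom records in the same way. The first and last covered sites of any row belong to records, so the records determine $U$.

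Fix the records, and sum over the other pieces column by column, requiring only that they lie in $U$ and do not overlap.

- A column without a record gives at most $R(q)\le1$ if it lies entirely in $U$, and at most $B_iB'_j\le1$ otherwise.
- A column with records gives at most the product of their weights, because $B_i,B'_i\le1$. These weights are $b_l$ or $b'_l$ for a piece, and at most $2x$ for a whole rod.

The records split into four families, each with strictly monotone lengths. A family with $r$ members is determined by a set of $r$ columns and a set of $r$ lengths. The weights of all possible lengths sum to at most $S=2x+\sqrt{kx\eta}$. Each family therefore contributes at most
$$\sum_r\binom kr\frac{S^r}{r!}\le\sum_r\frac{(kS)^r}{(r!)^2}\le e^{2\sqrt{kS}} .$$
The four together contribute at most $e^\Gamma$.

Every configuration has either fewer than $k/2$ or at least $k/2$ blocked columns, which gives (12). With the modified weight, a full column gives at most $R(q)+\sigma x\le1$ and a whole rod at most $2x$. Both the argument and its transpose are then unchanged. ∎

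## Appendix B. Proof of Estimate B

Put $\epsilon'=2(\epsilon+y)$.

**(B1)** A free row splits $U$ into a top part and a bottom part. We measure weights relative to $(b_0b_0'R_h)^k$. A non-empty top part consists of nested intervals $I_1\supseteq\dots\supseteq I_d$ in the first $d$ rows. Let $r=|I_1|$.

Each of these $r$ columns contributes $B_i/b_0$ for some $i\ge1$, which is at most $y+\epsilon/x\le\epsilon'$. Each of the $d$ rows contributes $A_iA'_j/R_h$, where $A_i\le a_i+y/x$ and $A'_j\le a'_j+y/x$.

Given $I_1$, the other intervals are specified by $2(d-1)$ non-negative increments with sum at most $r-1$. The number of choices is at most
$$\binom{r-1+2(d-1)}{r-1}\le10^{r-1}(10/9)^{2(d-1)} .$$

If $r<k$, every row has $0<i+j<k$, so it contributes at most $0.6$ for small $\epsilon_0$. The first row, summed over the position of $I_1$, contributes at most $\|A\|\,\|A'\|/x\le2/x^3\le3$. Since $0.6\,(10/9)^2<1$, the sum over $d$ and $r$ is at most $C\epsilon'$.

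If $r=k$, each row contributes at most $2$ and $d\le k$. The total is at most $(C\epsilon')^k\le C\epsilon'$.

The bottom part obeys the same bound. The relative weight is therefore at most $(1+C\epsilon')^2-1$.

**(B2)** The hull is determined by four families of records, so there are at most $256^k$ hulls. All of $A_i,A_i',B_i,B_i'$ are at most $1$, and at most $\epsilon'$ for $i\ge1$.

No column lies entirely in $U$, since every column is blocked. A column that meets $U$ thus contributes at most $\epsilon'$: it contains either a stretch of $U$ attached to the top or bottom, or a vacant site of $U$.

If $U$ contains a full row, all $k$ columns meet it. Otherwise each of the $k$ rows contributes $A_iA'_j$ with $i+j>0$, which is at most $\epsilon'$. The total weight is at most $(256\epsilon')^k\le2^{-k}$. ∎

## Appendix C. Proof of Estimate C

The polynomial $Z(w)$ has non-negative coefficients, so the map (11) preserves non-negative vectors. On $\|w\|\le1/2$, its Lipschitz constant is at most $2/3+O(1/k)\le3/4$, and it moves the origin by at most $1/100$. It therefore has a unique non-negative fixed point $w^*$ in this ball, and $\|w^*\|\le0.04$. By uniqueness, $w^*$ is invariant under exchange of rows and columns.

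Let $P^*=W/Z$ at $w^*$. Its fraction of rows with a left piece of length $j$ is
$$\frac1k\,w_{\mathrm{left},j}\frac{\partial f}{\partial w_{\mathrm{left},j}}=\frac{w_{\mathrm{left},j}\,w_{\mathrm{right},k-j}}{k+X}.$$
The same expression results for right pieces of length $k-j$, and the columns are analogous. So $P^*$ is a state, and it has $\Psi=0$.

Let $P$ be any state, and let $w\ge0$ satisfy
$$w_{\mathrm{left},j}\,w_{\mathrm{right},k-j}=kp_j/p_0,\qquad w_{\mathrm{top},j}\,w_{\mathrm{bottom},k-j}=kq_j/q_0 . \tag{30}$$
Then $1+X/k=1/p_0$ and $1+Y/k=1/q_0$. The computation leading to (4) gives
$$\Phi(P)=F(w)-D(P\|W/Z). \tag{31}$$
In particular, $\Phi(P^*)=F(w^*)$.

Now suppose $k(\theta+\eta)\le1/100$. We solve (30) with $w=w^*+\xi$ and $J\xi=\xi$, that is, by shifting the two components of each pair equally. This is possible because, as the shift increases from minus the smaller component, their product increases from $0$ to infinity.

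A positive shift is at most the square root of the prescribed product. A negative one is at most the smaller component in modulus. Hence
$$\|\xi\|^2\le2k\theta/p_0+2k\eta/q_0+\|w^*\|^2\le0.03,$$
and the segment from $w^*$ to $w$ stays in the ball.

On this segment, $\nabla^2F=\nabla^2f-J+O(1/k)$. Since $J\xi=\xi$, we have $\xi\cdot\nabla^2F\,\xi\le-\|\xi\|^2/4$. As $\nabla F(w^*)=0$, Eq. (31) yields
$$\Phi(P)\le\Phi(P^*)-\tfrac18\|\xi\|^2-D(P\|W/Z).$$
So $\Phi(P)\ge\Phi(P^*)$ requires $\xi=0$ and $P=P^*$. ∎
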